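\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib,geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\klow}{\underline{\kappa}}
\newcommand{\khigh}{\overline{\kappa}}
\newcommand{\eps}{\varepsilon}

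\title{A short proof of the Gaussian and resampling approximations
for eigenspace tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypothesis about an eigenspace of a covariance matrix can be tested by
comparing the empirical spectral projector with the hypothesized one. For
sub-Weibull data, Silin and Fan obtained a finite-sample Gaussian
approximation for such a statistic and proved the validity of two resampling
schemes. We give a short self-contained proof of these three results, with
the same assumptions and rates. All three follow from one proposition. The
projector is linearized by a Neumann series and a trace identity,
anti-concentration comes from one integration by parts, and a single
Lindeberg replacement does the work of both Gaussian approximation and
Gaussian comparison.
\end{abstract}

\section{Introduction}

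\subsection{Background}
Inference for the eigenspaces of a covariance matrix goes back to
\cite{Anderson}, who worked in fixed dimension. Finite-sample approximations
for the Frobenius error of an empirical spectral projector were obtained by
\cite{KL17}. Bootstrap and Bayesian calibrations were developed by
\cite{NSU} and \cite{SS}, and \cite{JW22} treated the same error under mild
moment conditions.

\cite{SF} replaced the Frobenius norm by a norm adapted to the hypothesized
subspace. Their main theorem approximates the null distribution of the
resulting statistic by that of the maximum of a Gaussian vector. Two
companion theorems show that the multiplier bootstrap and a Wishart
resampling scheme reproduce this distribution. The proofs rest on five
external theorems: the relative perturbation expansion of \cite{JW18}, the
Gaussian approximation of \cite{CCK13}, the anti-concentration and comparison
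inequalities of \cite{CCK15}, and a concentration inequality of \cite{KC}.
We know of no other proof of these results.

\subsection{Contributions}
We prove the three theorems without quoting any of those five results or any
lemma of \cite{SF}. The following observations keep the argument short.
\begin{itemize}
\item The two diagonal blocks of a difference of projectors of equal rank are
semidefinite and have opposite traces. It is therefore enough to bound the
smaller of the two, and a crude Neumann series gives the required remainder.
\item Each coordinate of the linearized statistic is a quadratic form of
bounded nuclear norm. This one fact gives all its moment bounds and the
covariance estimate for Wishart resampling.
\item A maximum of linear forms is convex and homogeneous. Its
anti-concentration under the Gaussian measure then follows from one
integration by parts.
\item The statistic and its two resampled versions are, to first order,
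maxima of i.i.d.\ sums. One replacement argument that tolerates a covariance
mismatch covers all three. The discretization error is absorbed in the
perturbation remainder and needs no probabilistic treatment.
\end{itemize}
Beyond calculus and linear algebra, we use only the contour formula for a
spectral projector, the volumetric bound for nets, and the standard moment,
tail and maximal bounds for Gaussian variables.

\subsection{Structure of the paper}
Sections~\ref{S:setup} and~\ref{S:test} recall the problem and the tests.
The theorems are stated in Section~\ref{S:theory}, and
Section~\ref{S:disc} relates the argument to earlier work.
Section~\ref{S:proofs} derives the theorems from five lemmas, which are
proved in Appendix~\ref{S:aux}.

\subsection{Notations}
We write $[k]=\{1,\dots,k\}$. The spectral, Frobenius and nuclear norms of a
matrix are $\|A\|$, $\|A\|_F$ and $\|A\|_*$, and $\|A\|_{\max}$ is its
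largest absolute entry. For a random variable,
$\|Z\|_{L^t}=(\E|Z|^t)^{1/t}$. The Kolmogorov distance is
$\mathsf K(T,T')=\sup_z|\Prob[T\le z]-\Prob[T'\le z]|$, and
$T\mid\mathbb X$ stands for the law of $T$ given the data. The letter $C$
denotes absolute constants, and $C_\beta$ denotes constants depending only
on $\beta$. Both may change from line to line.

\section{Setup and statistical problem}\label{S:setup}

\subsection{Setup}
Let $X,X_1,\dots,X_n$ be i.i.d.\ centered vectors in $\R^d$ with positive
definite covariance $\Sigma$. Put $\mathbb X=(X_1,\dots,X_n)$ and
$\widehat\Sigma=n^{-1}\sum_iX_iX_i^\top$. The eigenvalues
$\sigma_1\ge\dots\ge\sigma_d$ of $\Sigma$ take the distinct values
$\mu_1>\dots>\mu_q$. The value $\mu_r$ occupies the positions
$\I_r\subset[d]$ and has multiplicity $m_r$ and spectral projector $P_r$.

Fix a nonempty proper set $\J\subset[q]$ of consecutive indices, and put
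$\I=\bigcup_{r\in\J}\I_r$ and $m=|\I|$. For a symmetric matrix $A$ with
eigenvalues in decreasing order, let $\mathsf P[A]$ be the projector onto the
span of the eigenvectors in positions $\I$. Ties may be broken in any way.
We write $P=\mathsf P[\Sigma]$, $P^\perp=I-P$ and
$\widehat P=\mathsf P[\widehat\Sigma]$.

\subsection{Statistical problem}
The null hypothesis is $H_0:P=P^\circ$, where $P^\circ$ is a given projector
of rank $m$. The task is to approximate the null distribution of a test
statistic, so $H_0$ is assumed throughout.

\section{Testing procedure}\label{S:test}
The procedure is that of \cite{SF}. Let the columns of
$\Gamma_1\in\R^{d\times m}$ and $\Gamma_2\in\R^{d\times(d-m)}$ be orthonormal
bases of the range and the kernel of $P^\circ$. Fix $s_1\in[m]$ and
$s_2\in[d-m]$.

\begin{definition}
A \emph{window} of $\Gamma_i$ is a submatrix formed by $s_i$ consecutive
columns. For symmetric $A$, let
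\[
\|A\|_\circ=\tfrac12\|\Gamma_1^\top A\Gamma_1\|
+\tfrac12\|\Gamma_2^\top A\Gamma_2\|+\max_{U_1,U_2}\|U_1^\top AU_2\|,
\]
where $U_i$ runs over the windows of $\Gamma_i$.
\end{definition}
Clearly $\|\cdot\|_\circ$ obeys the triangle inequality and
$\|A\|_\circ\le2\|A\|$. The test statistic is
$\Q=\sqrt n\,\|\widehat P-P^\circ\|_\circ$. It is calibrated in one of two
ways.

\paragraph{Approach 1: multiplier bootstrap.}
Draw i.i.d.\ $\eta_i\sim\mathcal N(1,1)$ independently of the data, and set
$\Sigma^B=n^{-1}\sum_i\eta_iX_iX_i^\top$ and
$\Q_B=\sqrt n\,\|\mathsf P[\Sigma^B]-\widehat P\|_\circ$.

\paragraph{Approach 2: Wishart resampling.}
Given the data, draw i.i.d.\ $Z_i\sim\mathcal N(0,\widehat\Sigma)$, and set
$\Sigma^F=n^{-1}\sum_iZ_iZ_i^\top$ and
$\Q_F=\sqrt n\,\|\mathsf P[\Sigma^F]-\widehat P\|_\circ$.

\section{Theoretical properties}\label{S:theory}
The bounds involve the gaps $g_r=\min_{s\ne r}|\mu_r-\mu_s|$ and the
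quantities
\begin{gather*}
\rr_r=\sum_{s\ne r}\frac{m_s\mu_s}{|\mu_r-\mu_s|}+\frac{m_r\mu_r}{g_r},
\qquad
h_r^2=\sum_{s\ne r}\frac{m_r\mu_rm_s\mu_s}{(\mu_r-\mu_s)^2},\\
\rr=\max_{r\in\J}\rr_r,\qquad \dd^{3/2}=\sum_{r\in\J}\rr_rh_r .
\end{gather*}
Note that $\rr_r\ge1$: use the last term if $r<q$, and the term $s=q-1$ if
$r=q$. Let $\klow$ and $\khigh$ be the minimum and the maximum of
$\sqrt{\mu_r\mu_s}/|\mu_r-\mu_s|$ over $r\in\J$, $s\notin\J$, and let
$\kappa=\khigh/\klow$.

\subsection{Assumptions}
\begin{assumption}[Uncorrelatedness]\label{A1}
For all $v,v',w,w'\in\R^d$, the variables $v^\top PXX^\top Pv'$ and
$w^\top P^\perp XX^\top P^\perp w'$ are uncorrelated.
\end{assumption}

\begin{assumption}[Tail bound]\label{A2}
For some $0<\beta\le2$ and $c>0$, the vector $\xi=\Sigma^{-1/2}X$ satisfies
$\E\exp(|u^\top\xi/c|^\beta)\le2$ for every unit vector $u$.
\end{assumption}

Put $p=(3n)^{s_1+s_2}d^2$ and $\omega=\sup_{\|u\|=1}\|u^\top\xi\|_{L^6}$.
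Then $1\le\omega\le C_\beta c$, by \eqref{E:mom} below. With sufficiently
large constants, define
\begin{align*}
\psi_n&=C_\beta c^2\Big(\sqrt{\tfrac{\log(nd)}n}
 +\tfrac{(\log n)^{1/\beta}(\log(nd))^{2/\beta}}n\Big),\qquad
\widetilde\psi_n=Cc^2\,\tfrac{(\log(2nd^2))^{2/\beta+1/2}}{\sqrt n},\\
\Delta_B&=C_\beta c^4\kappa^2\Big(\sqrt{\tfrac{\log(pn)}n}
 +\tfrac{(\log n)^{2/\beta}(\log(pn))^{4/\beta}}n\Big),\\
\Delta_F&=|\J|\,C_\beta c^2\kappa^2\Big(\sqrt{\tfrac{\log(pn)}n}
 +\tfrac{(\log n)^{1/\beta}(\log(pn))^{2/\beta}}n\Big),\\
\Diamond^{GA}&=\omega^{3/2}\Big(\frac{(\log(pn))^7}n\Big)^{1/8}
 +c^2\Big(\frac{(\log(2pn^2))^{3+4/\beta}}n\Big)^{1/2}.
\end{align*}
For $0<\delta\le1$, let $\zeta[\delta]=\delta(\log(ep/\delta))^{1/2}$ and
$\vartheta[\delta]=\delta^{1/3}(\log(ep/\delta))^{2/3}$. For $\delta>1$ the
bounds below carry no information, and we set
$\zeta[\delta]=\delta(\log(ep))^{1/2}$.

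\begin{assumption}\label{A3}
(i) $\psi_n\rr\le1/12$. \quad (ii) $\widetilde\psi_n\rr\le1/12$.
\end{assumption}

\subsection{Validity}
In the column span of each window of $\Gamma_i$, fix a $(1/n)$-net of the
unit sphere with at most $(3n)^{s_i}$ points. There are at most $p$ pairs
$(v,w)$ of net points with $v$ coming from $\Gamma_1$ and $w$ from
$\Gamma_2$. List them as $(v_j,w_j)_{j\in[p]}$, with repetitions if needed.
Let $Y\in\R^p$ be the centered Gaussian vector with
\begin{equation}\label{E:covY}
\E Y_jY_{j'}=\sum_{r\in\J}\sum_{s\notin\J}
\frac{\mu_r\mu_s}{(\mu_r-\mu_s)^2}\,(v_j^\top P_rv_{j'})(w_j^\top P_sw_{j'}).
\end{equation}

\begin{theorem}[Gaussian approximation]\label{T1}
Under $H_0$ and Assumptions~\ref{A1}, \ref{A2} and \ref{A3}(i),
\[
\mathsf K\big(\Q,\max_jY_j\big)\le
C\kappa^2\Big\{\Diamond^{GA}
+\zeta\big[\sqrt n\,\psi_n^2\,\dd^{3/2}/\klow\big]\Big\}.
\]
If $s_1=m$ and $s_2=d-m$, the same bound holds with the spectral norm in
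place of $\|\cdot\|_\circ$.
\end{theorem}

For $R\in\{B,F\}$, put
\[
\Diamond_R=C\kappa^2\Big\{\Diamond^{GA}
+\zeta\big[\sqrt n\,(\psi_n+\widetilde\psi_n)^2\dd^{3/2}/\klow\big]
+\vartheta[\Delta_R]\Big\}.
\]

\begin{theorem}[Validity of Approach 1]\label{T2}
Assume $H_0$, Assumptions~\ref{A1}--\ref{A3} and $\Delta_B\le1/2$. Then
$\mathsf K(\Q,\Q_B\mid\mathbb X)\le\Diamond_B$ with probability at least
$1-1/n$. The spectral norm version holds as in Theorem~\ref{T1}.
\end{theorem}

\begin{theorem}[Validity of Approach 2]\label{T3}
Assume $H_0$, Assumptions~\ref{A1}--\ref{A3} and $\Delta_F\le1/2$. Then
$\mathsf K(\Q,\Q_F\mid\mathbb X)\le\Diamond_F$ with probability at least
$1-1/n$. The spectral norm version holds as in Theorem~\ref{T1}.
\end{theorem}

\begin{corollary}[Type-I error]\label{C1}
Let $q_R(\alpha)=\inf\{z>0:\Prob[\Q_R>z\mid\mathbb X]\le\alpha\}$. Under the
conditions of Theorem~\ref{T2} (for $R=B$) or Theorem~\ref{T3} (for $R=F$),
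\[
\sup_{0<\alpha<1}\big|\Prob[\Q>q_R(\alpha)]-\alpha\big|\le\Diamond_R+1/n .
\]
\end{corollary}

\begin{remark}[Relation to the original statements]
These are Theorems 4.1--4.3 and Corollary 4.4 of \cite{SF}, with their
constant $C_\kappa$ made explicit. One factor is written differently: they
have $8^{3/(2\beta)}$ where we have $\omega^{3/2}$. Their factor comes from
the estimate $\|u^\top\xi\|_{L^8}\lesssim8^{1/\beta}$ in their
Section 8.2.2, whose implied constant depends on $c$ and $\beta$ and is not
displayed. The same estimate gives $\omega^{3/2}\lesssim8^{3/(2\beta)}$, and
hence their formula under their convention. Neither proof makes this term
uniform in $c$ and $\beta$, so we keep the dependence visible.
\end{remark}

\section{Discussion}\label{S:disc}

\subsection{Comparison with the proof in \cite{SF}}
The plan of linearizing, passing to a net and comparing maxima is theirs.
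They carry it out separately for each theorem. Each time they remove the net
by a further probabilistic estimate, and for the resampling schemes they add
a Gaussian comparison. Here Proposition~\ref{P} replaces all of these steps.

Lemma~\ref{L:nuc} also repairs two points. Their moment bound applies the
tail assumption to unit vectors built from data-dependent signs, whereas the
eigenvectors used below are deterministic. Their Wishart covariance formula
treats $PZ_i$ and $P^\perp Z_i$ as conditionally independent, although
$\widehat\Sigma$ need not commute with $P$. We use the exact formula, and
the estimate takes two lines. It also shows that the factor $|\J|$ in
$\Delta_F$ is unnecessary. We do not treat their two-sample theorems or their
power analysis.

\subsection{Comparison with previous works on the ingredients}
\begin{itemize}
\item Lemma~\ref{L:conc} is a known inequality; see \cite{KC}. We prove it by
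classical truncation, as in \cite{Nagaev}.
\item Lemma~\ref{L:lin} is the finite-dimensional, entrywise case of
Theorem~4 of \cite{JW18}, which is proved there by a contraction argument.
Resolvent series for empirical projectors appear in \cite{KL16}, and weighted
versions in \cite{MR} and \cite{Wahl}. The trace identity is standard and is
also used in \cite{Wahl}. We use it to bound both diagonal blocks of the
contour remainder by the smaller of their two estimates.
\item The series in Lemma~\ref{L:nuc} is the usual solution of a Sylvester
equation with separated spectra; see \citet[Section VII.2]{Bhatia}.
\item Bounds like Lemma~\ref{L:anti} are due to \cite{Nazarov} and
\cite{CCK15}; see also \cite{CCK17} and \cite{Vij}. Those proofs study the
facets of a polytope or the density of the maximum. We have not found the
integration by parts proof in the literature.
\item Lemma~\ref{L:swap} combines Lindeberg's method with the smooth maximum,
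as in \cite{Chatterjee}. The stability of the weights under small shifts and
the resulting rates are from \cite{CCK13,CCK15}. Rates close to $n^{-1/2}$
for unrestricted covariances were recently obtained by \cite{LM} and
\cite{CCKK}. Their proofs are much longer, and the theorems above do not need
them.
\end{itemize}

\section{Main proofs}\label{S:proofs}

\subsection{Key ingredients and outline of the proof}
We state five lemmas and combine them into one proposition. Each theorem
then follows by checking its hypotheses.

Rotate coordinates so that
$\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_d)$. Write
\[
L=\log p,\qquad \Lambda=\log(2pn^2)\in[L,2L],\qquad \ell=\log(2nd^2).
\]
Since $y^a\le(a/e)^ae^y$ for $y\ge0$ and $a>0$, Assumption~\ref{A2} gives
\begin{equation}\label{E:mom}
\E|u^\top\xi|^t\le2c^t\Big(\frac t{e\beta}\Big)^{t/\beta}
\qquad(\|u\|=1,\ t>0).
\end{equation}
Taking $t=2$ shows that $c$ is bounded below by a positive function of
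$\beta$. Assumption~\ref{A3}(i) gives $\psi_n\le1$. A large enough constant
in $\psi_n$ therefore ensures that $\psi_n\ge1/n$ and $n\ge n_0(\beta)$, for
any prescribed $n_0(\beta)$. In particular, we may assume that $n\ge3$,
$\beta\Lambda\ge6$ and $c^2\ell^{2/\beta}\ge1$.

\subsubsection{Concentration}
\begin{lemma}\label{L:conc}
Let $Z,Z_1,\dots,Z_n$ be i.i.d.\ real variables with
$\|Z\|_{L^t}\le bt^\gamma$ for all $t\ge1$, where $\gamma\ge1$. For
$\tau\ge\log n$, with probability at least $1-4e^{-\tau}$,
\[
\Big|\frac1n\sum_iZ_i-\E Z\Big|\le
C_\gamma b\Big(\sqrt{\frac\tau n}+\frac{\tau^\gamma}n\Big).
\]
\end{lemma}

\subsubsection{Linear approximation of projectors}
For symmetric $W$, put $\Pi(W)=\mathsf P[\Sigma+\Sigma^{1/2}W\Sigma^{1/2}]$.
Let $\Lin(W)$ be the symmetric matrix whose blocks $\I\times\I$ and
$\I^c\times\I^c$ vanish and whose other entries are given by
\[
\Lin(W)_{kl}=a_{kl}W_{kl},\qquad
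a_{kl}=\frac{\sqrt{\sigma_k\sigma_l}}{\sigma_k-\sigma_l}
\qquad(k\in\I,\ l\notin\I).
\]

\begin{lemma}\label{L:lin}
If $\|W\|_{\max}\le\psi\le1/(6\rr)$, then
\[
\|\Lin(W)\|\le\psi\,\dd^{3/2},\qquad
\|\Pi(W)-P-\Lin(W)\|\le12\,\psi^2\dd^{3/2}.
\]
\end{lemma}

\subsubsection{Nuclear norm of the linear term}
For $j\in[p]$, let $A_j$ have entries $a_{kl}v_{jk}w_{jl}$ for $k\in\I$,
$l\notin\I$, and zeros elsewhere. Put
\[
B_j=\frac{A_j+A_j^\top}{2\klow},\qquad
\B(W)=\big(\Tr[B_jW]\big)_{j\in[p]},\qquad V_{jj'}=2\Tr[B_jB_{j'}].
\]
Directly from the definitions, $v_j^\top\Lin(W)w_j=\klow\,\B(W)_j$ and
$\Tr B_j=0$. Moreover $V=\Cov(Y/\klow)$ by \eqref{E:covY}, and
$1\le V_{jj}\le\kappa^2$.

\begin{lemma}\label{L:nuc}
$\|B_j\|_*\le2\kappa$ for every $j\in[p]$.
\end{lemma}

\subsubsection{Anti-concentration and replacement}
\begin{lemma}\label{L:anti}
Let $G\in\R^p$ be centered Gaussian with variances in $[1,\kappa^2]$. For all
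$z\in\R$ and $\eps>0$,
\[
\Prob\big[z\le\max_jG_j\le z+\eps\big]\le\eps\kappa\sqrt{2\log(2p)}.
\]
\end{lemma}

Call a random vector $x\in\R^p$ \emph{$(M,K)$-regular} if
\[
\max_j\E|x_j|^3\le M,\qquad
\E\big[\|x\|_\infty^3\mathbf 1\{\|x\|_\infty>K\}\big]\le K^3/n^2 .
\]
The second condition persists when $K$ is increased. It holds whenever
$\sum_j\E|x_j|^t\le K^t/n^2$ for some $t\ge3$.

\begin{lemma}\label{L:swap}
Let $G$ be as in Lemma~\ref{L:anti}. Let $x_1,\dots,x_n\in\R^p$ be i.i.d.\
and centered, with $\|\Cov(x_1)-\Cov(G)\|_{\max}\le\Delta$. Suppose that
$x_1$ and $G$ are $(M,K)$-regular. If $S$ has the law of
$n^{-1/2}\sum_ix_i$ and $\Prob[|T-\max_jS_j|>\delta]\le1/n$, then
\[
\mathsf K\big(T,\max_jG_j\big)\le C\kappa\Big\{
\Big(\frac{M^2L^7}n\Big)^{1/8}+\frac{KL^{3/2}}{\sqrt n}
+(\Delta L^2)^{1/3}+\delta\sqrt L\Big\}.
\]
\end{lemma}

\subsubsection{One bound for the three statistics}
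In the rest of this section, \emph{regular} means $(M,K)$-regular with
\[
M=(48\kappa\omega^2)^3,\qquad
K=44\kappa\Lambda+2\kappa c^2\Lambda^{2/\beta}.
\]
A vector $x$ is regular if
\begin{equation}\label{E:light}
\|x_j\|_{L^t}\le16\kappa t\qquad\text{for all }j\in[p],\ t\ge1 .
\end{equation}
Indeed, take $t=3$ and $t=\Lambda$, and use $16e\le44$ and
$pe^{-\Lambda}\le n^{-2}$. In particular, every centered Gaussian vector with
variances at most $2\kappa^2$ is regular.

\begin{proposition}\label{P}
Let $W_0$ be a fixed symmetric matrix and $W_1$ a random one. Suppose that
\begin{enumerate}
\item[(a)] $\|W_0\|_{\max}+\|W_1\|_{\max}\le\psi$ with probability at least
$1-1/n$, where $1/n\le\psi\le1/(6\rr)$;
\item[(b)] $\sqrt n\,\B(W_1)$ has the law of $n^{-1/2}\sum_ix_i$, where the
$x_i$ are i.i.d., centered and regular, and
$\|\Cov(x_1)-V\|_{\max}\le\Delta$.
\end{enumerate}
Then $T=\sqrt n\,\|\Pi(W_0+W_1)-\Pi(W_0)\|_\circ$ satisfies
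\[
\mathsf K\big(T,\max_jY_j\big)\le C\kappa^2\Big\{\Diamond^{GA}
+\sqrt{nL}\,\psi^2\dd^{3/2}/\klow+(\Delta L^2)^{1/3}\Big\}.
\]
If $s_1=m$ and $s_2=d-m$, the spectral norm may replace $\|\cdot\|_\circ$.
\end{proposition}

\begin{proof}
Work on the event in (a) and put $A=\Lin(W_1)$. Apply Lemma~\ref{L:lin} to
$W_0+W_1$ and to $W_0$, and subtract:
\[
\|\Pi(W_0+W_1)-\Pi(W_0)-A\|_\circ\le48\psi^2\dd^{3/2}.
\]
The diagonal blocks of $A$ vanish, so $\|A\|_\circ$ is the maximum of
$v^\top Aw$ over unit vectors $v,w$ in the spans of windows of
$\Gamma_1,\Gamma_2$. Moving $v$ and $w$ to the net changes this form by at
most $2\|A\|/n\le2\psi^2\dd^{3/2}$. Hence
\[
\big|T/\klow-\max_j\sqrt n\,\B(W_1)_j\big|\le
\delta:=50\sqrt n\,\psi^2\dd^{3/2}/\klow .
\]
If $s_1=m$ and $s_2=d-m$, then $\|A\|_\circ=\|A\|$, so the same inequality
holds for the spectral norm statistic.

Now apply Lemma~\ref{L:swap} to $T/\klow$ and $G=Y/\klow$. We may assume
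$L^7\le n$, since otherwise $\Diamond^{GA}\ge1$. Then
$\Lambda L^{3/2}/\sqrt n\le2(L^7/n)^{1/8}$, so the first two terms in the
braces of that lemma add up to at most $C\kappa\Diamond^{GA}$.
\end{proof}

To pass from this bound to the theorems, note that
$\delta\sqrt L\le\zeta[\delta]$ and $(\Delta L^2)^{1/3}\le\vartheta[\Delta]$
for $\delta>0$ and $0<\Delta\le1$.

\subsection{Proof of Theorem~\ref{T1}}
Put $\xi_i=\Sigma^{-1/2}X_i$ and $W=n^{-1}\sum_i\xi_i\xi_i^\top-I$. Then
$P=\Pi(0)$ and $\widehat P=\Pi(W)$. We apply Proposition~\ref{P} with
$W_0=0$, $W_1=W$, $\psi=\psi_n$ and $\Delta=0$.

\emph{Condition (a).} For unit vectors $u,u'$, \eqref{E:mom} gives
$\|(u^\top\xi)(u'^\top\xi)\|_{L^t}\le C_\beta c^2t^{2/\beta}$. Let
$\mathcal U$ be a fixed finite set of unit vectors and
$\tau=\log(12n|\mathcal U|^2)$. By Lemma~\ref{L:conc} and a union bound,
with probability at least $1-1/(3n)$,
\begin{equation}\label{E:U}
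\max_{u,u'\in\mathcal U}|u^\top Wu'|\le
C_\beta c^2\Big(\sqrt{\frac\tau n}+\frac{\tau^{2/\beta}}n\Big).
\end{equation}
For the coordinate vectors this gives $\|W\|_{\max}\le\psi_n$.

\emph{Condition (b).} Since $\Tr B_j=0$, we have
$\sqrt n\,\B(W)=n^{-1/2}\sum_ix_i$ with the centered vectors
$x_i=\B(\xi_i\xi_i^\top)$. By Assumption~\ref{A1}, the products of
coordinates $\xi_{1k}\xi_{1l}$, for $k\in\I$ and $l\notin\I$, are orthonormal
in $L^2$. Hence $\Cov(x_1)=V$. Diagonalizing $B_j$ and using
Lemma~\ref{L:nuc} gives
\begin{equation}\label{E:xmom}
\|x_{1j}\|_{L^t}\le2\kappa\sup_{\|u\|=1}\|u^\top\xi\|_{L^{2t}}^2
\qquad(t\ge1).
\end{equation}
For $t=3$ this yields $\E|x_{1j}|^3\le M$. For $t=\beta\Lambda/2\ge3$,
together with \eqref{E:mom}, it yields
\[
\sum_j\E|x_{1j}|^t\le(2\kappa c^2\Lambda^{2/\beta})^t\cdot2pe^{-\Lambda}
\le K^t/n^2 .
\]
So $x_1$ is regular, and the theorem follows. \qed

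\subsection{Proof of Theorem~\ref{T2}}
We have $\mathsf P[\Sigma^B]=\Pi(W+W^B)$ with
$W^B=n^{-1}\sum_i(\eta_i-1)\xi_i\xi_i^\top$. Put
$\widehat V=n^{-1}\sum_ix_ix_i^\top$. Each of the following holds with
probability at least $1-1/(3n)$:
\[
\|W\|_{\max}\le\psi_n,\qquad \|\widehat V-V\|_{\max}\le\Delta_B,\qquad
\max_k\frac1n\sum_i\xi_{ik}^4\le c^4\ell^{4/\beta}.
\]
The first was shown above. The second is Lemma~\ref{L:conc} for the $p^2$
variables $x_{1j}x_{1j'}$, whose $L^t$ norms are at most
$C_\beta\kappa^2c^4t^{4/\beta}$ by \eqref{E:mom} and \eqref{E:xmom}. For the
third, Lemma~\ref{L:conc} gives the bound
$C_\beta c^4(1+\sqrt{\ell/n}+\ell^{4/\beta}/n)$, which is at most
$c^4\ell^{4/\beta}$ for $n\ge n_0(\beta)$.

Condition on data satisfying all three bounds. By Cauchy--Schwarz, each entry
of $W^B$ is centered Gaussian with variance at most $c^4\ell^{4/\beta}/n$.
Hence $\|W^B\|_{\max}\le\widetilde\psi_n$ with probability at least
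$1-2d^2e^{-\ell}=1-1/n$. This is (a), with $W_0=W$, $W_1=W^B$ and
$\psi=\psi_n+\widetilde\psi_n\le1/(6\rr)$.

The vector $\sqrt n\,\B(W^B)$ has law $\mathcal N(0,\widehat V)$, as does the
normalized sum of $n$ independent copies of it. Its variances are at most
$\kappa^2+\Delta_B\le2\kappa^2$, so (b) holds with $\Delta=\Delta_B$.
Proposition~\ref{P} now bounds the distance from $\Q_B\mid\mathbb X$ to
$\max_jY_j$ by $\Diamond_B/2$, if the constant in $\Diamond_B$ is large
enough. The proof of Theorem~\ref{T1} gives the same bound for $\Q$, and the
triangle inequality finishes the proof. \qed

\subsection{Proof of Theorem~\ref{T3}}
Given the data, the vectors $\xi_i^*=\Sigma^{-1/2}Z_i$ are i.i.d.\
$\mathcal N(0,H)$ with $H=I+W$. We have $\mathsf P[\Sigma^F]=\Pi(W+W^F)$
with $W^F=n^{-1}\sum_i(\xi_i^*\xi_i^{*\top}-H)$.

Fix spectral decompositions $B_j=\sum_k\lambda_{jk}u_{jk}u_{jk}^\top$, and
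let $\mathcal U$ consist of the at most $pd$ vectors $u_{jk}$. By
\eqref{E:U}, with probability at least $1-1/n$,
\[
\|W\|_{\max}\le\psi_n,\qquad
\max_{u,u'\in\mathcal U}|u^\top Wu'|\le\nu:=\frac{\Delta_F}{24\kappa^2}\le1 .
\]
Condition on such data. If $u$ is a coordinate vector or lies in
$\mathcal U$, then $u^\top\xi_1^*$ has variance at most $2$, so
$\|u^\top\xi_1^*\|_{L^{2t}}^2\le4t$.

Lemma~\ref{L:conc} with $\gamma=1$ therefore gives
$\|W^F\|_{\max}\le C(\sqrt{\ell/n}+\ell/n)$ with probability at least
$1-1/n$. This is at most $\widetilde\psi_n$, because
$c^2\ell^{2/\beta}\ge1$ and, by Assumption~\ref{A3}(ii), $\ell\le n$. So (a)
holds with $W_0=W$, $W_1=W^F$ and $\psi=\psi_n+\widetilde\psi_n$.

The summands $x_i^*=\B(\xi_i^*\xi_i^{*\top}-H)$ satisfy \eqref{E:light}, by
Lemma~\ref{L:nuc} and the same moment bound. The formula for Gaussian fourth
moments gives
\[
\Cov(x_1^*)_{jj'}=2\Tr[B_jHB_{j'}H]
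=2\sum_{k,l}\lambda_{jk}\lambda_{j'l}\,(u_{jk}^\top Hu_{j'l})^2 .
\]
Replacing $H$ by $I$ turns this into $V_{jj'}$ and changes each square by at
most $3\nu$. Thus $\|\Cov(x_1^*)-V\|_{\max}\le2(2\kappa)^2\cdot3\nu=\Delta_F$,
which gives (b). We conclude as in the proof of Theorem~\ref{T2}. \qed

\subsection{Proof of Corollary~\ref{C1}}
Let $\Psi$ be the distribution function of $\max_jY_j$, which is continuous,
and put $\eps=\Diamond_R/2$. The preceding proofs show that the distribution
function of $\Q$ is within $\eps$ of $\Psi$. Hence $\Psi(\Q)$ is within
Kolmogorov distance $\eps$ of the uniform law. They show the same for the
conditional distribution function of $\Q_R$, on an event of probability at
least $1-1/n$. On that event $|\Psi(q_R(\alpha))-(1-\alpha)|\le\eps$, so
\[
\Psi(\Q)>1-\alpha+\eps\ \Longrightarrow\ \Q>q_R(\alpha)\ \Longrightarrow\
\Psi(\Q)\ge1-\alpha-\eps .
\]
Taking probabilities gives the bound $2\eps+1/n$. \qed

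\appendix
\section{Auxiliary proofs}\label{S:aux}

\begin{proof}[Proof of Lemma~\ref{L:conc}]
Center $Z$ and divide it by $C_\gamma b$. Expanding the exponential, we may
then assume $\E Z=0$ and $\E\exp(|Z|^{1/\gamma})\le2$. Let
$y=(2\tau)^\gamma$. Then $\Prob[\max_i|Z_i|>y]\le2ne^{-2\tau}\le2e^{-\tau}$.

For $0<\lambda\le y^{1/\gamma-1}/2$ we have
$\lambda(Z\wedge y)\le|Z|^{1/\gamma}/2$. Since $\E(Z\wedge y)\le0$ and
$e^s\le1+s+s^2e^{s\vee0}/2$,
\[
\E e^{\lambda(Z\wedge y)}\le
1+\tfrac12\lambda^2\,\E\big[Z^2e^{|Z|^{1/\gamma}/2}\big]
\le e^{C_\gamma\lambda^2}.
\]
By Markov's inequality,
$\sum_i(Z_i\wedge y)\le\tau/\lambda+C_\gamma n\lambda$ with probability at
least $1-e^{-\tau}$. For $\lambda=\min(\sqrt{\tau/n},\,y^{1/\gamma-1}/2)$,
the right side is at most $C_\gamma\sqrt{n\tau}+y$. Repeat the argument
for $-Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:lin}]
The spectral norm of $\Lin(W)$ equals that of its block $\I\times\I^c$. The
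Frobenius norm of this block is at most
$\psi\sum_{r\in\J}h_r\le\psi\,\dd^{3/2}$, which proves the first bound.

Fix $r\in\J$ and let $z$ lie on the circle $|z-\mu_r|=g_r/2$, so that
$|z-\mu_s|\ge|\mu_r-\mu_s|/2$ for $s\ne r$. Put $R=(z-\Sigma)^{-1}$ and
$D=\Sigma^{1/2}R$. The absolute entries of the diagonal matrix $\Sigma R$ add
up to at most $2\rr_r$. Right multiplication by $\Sigma RW$ therefore has
norm at most $2\psi\rr_r\le1/3$ with respect to $\|\cdot\|_{\max}$. So the
Neumann series converges:
\begin{gather*}
(z-\Sigma-\Sigma^{1/2}W\Sigma^{1/2})^{-1}=R+DWD+DND,\\
N=\sum_{k\ge1}W(\Sigma RW)^k,\qquad \|N\|_{\max}\le3\psi^2\rr_r .
\end{gather*}
The same holds for $tW$ with $0\le t\le1$, so no eigenvalue crosses the
circle as $t$ varies. The circle thus encloses exactly the perturbed
eigenvalues in positions $\I_r$. Their projector is
\[
\widetilde P_r=P_r+\Lin_r+S_r,\qquad
\Lin_r=\frac1{2\pi i}\oint DWD\,dz,\qquad S_r=\frac1{2\pi i}\oint DND\,dz .
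\]
By residues, $\Lin_r$ is the matrix $\Lin(W)$ formed with $\I_r$ in place of
$\I$. Since $a_{kl}=-a_{lk}$, the entries inside $\I\times\I$ cancel in the
sum, and $\sum_{r\in\J}\Lin_r=\Lin(W)$. It remains to show that
$\|S_r\|_F\le12\psi^2\rr_rh_r$.

Let $Q_1=P_r$ and $Q_2=I-P_r$. On the circle,
\[
\|Q_1D\|_F\le b_1:=\frac{2\sqrt{m_r\mu_r}}{g_r},\qquad
\|Q_2D\|_F\le b_2:=\frac{2h_r}{\sqrt{m_r\mu_r}} .
\]
Put $\eps=(g_r/2)\cdot3\psi^2\rr_r$, so that $\eps b_1b_2=6\psi^2\rr_rh_r$.
Since $D$ is diagonal, bounding the integrand entry by entry gives
\[
\|Q_1S_rQ_2\|_F\le\eps b_1b_2,\qquad
|\Tr[Q_1S_rQ_1]|\le\eps b_1^2,\qquad |\Tr[Q_2S_rQ_2]|\le\eps b_2^2 .
\]
The diagonal blocks of $\Lin_r$ vanish, so
\[
-Q_1S_rQ_1=Q_1(I-\widetilde P_r)Q_1,\qquad Q_2S_rQ_2=Q_2\widetilde P_rQ_2 .
\]
Both matrices are positive semidefinite, and both have trace
$m_r-\Tr[P_r\widetilde P_r]$. This common trace bounds their Frobenius norms
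and is at most $\eps\min(b_1^2,b_2^2)\le\eps b_1b_2$. All four blocks of the
symmetric matrix $S_r$ thus have Frobenius norm at most $\eps b_1b_2$, and
$\|S_r\|_F\le2\eps b_1b_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:nuc}]
It suffices to show $\|A_j\|_*\le2\khigh$. As $\J$ is consecutive, we can
write $w_j=w^-+w^+$, where $w^-$ is supported on the positions with
eigenvalues below those in $\I$, and $w^+$ on those above. Suppose
$w^-\ne0$. Let $\lambda=\min_{k\in\I}\sigma_k$, and let $\lambda'$ be the
next smaller eigenvalue. For $\sigma_l<\sigma_k$ we have
$a_{kl}=\sum_{t\ge0}(\sigma_l/\sigma_k)^{t+1/2}$. The part of $A_j$ coming
from $w^-$ is therefore
\[
\sum_{t\ge0}(\Sigma^{-t-1/2}v_j)(\Sigma^{t+1/2}w^-)^\top .
\]
Each term has rank one, so the nuclear norm of the sum is at most
\[
\sum_{t\ge0}(\lambda'/\lambda)^{t+1/2}
=\frac{\sqrt{\lambda\lambda'}}{\lambda-\lambda'}\le\khigh .
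\]
For $w^+$, expand $-a_{kl}$ in powers of $\sigma_k/\sigma_l$ in the same way.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:anti}]
Write $G_j=b_j^\top g$, where $g$ is standard Gaussian and $\|b_j\|\ge1$. The
function $F(g)=\max_jb_j^\top g$ is convex and piecewise linear. Almost
everywhere its gradient is one of the $b_j$, so $g^\top\nabla F=F$ and
$\|\nabla F\|\ge1$. Let $\phi(t)=\min((t-z)_+,\eps)$.

As a function of $g_k$ alone, $\phi(F)\,\partial_kF$ is bounded and piecewise
affine. Its jumps are upward, because $\phi\ge0$ and $\partial_kF$ is
nondecreasing. One-dimensional Gaussian integration by parts, with the jumps
discarded, gives
\[
\E[g_k\,\phi(F)\,\partial_kF]\ge\E[\phi'(F)(\partial_kF)^2].
\]
Summing over $k$,
\[
\Prob[z<F<z+\eps]\le\E[\phi'(F)\|\nabla F\|^2]\le\E[F\phi(F)]
\le\eps\,\E\max_j|G_j|\le\eps\kappa\sqrt{2\log(2p)}.
\]
The endpoints have probability zero, since no $G_j$ has an atom.
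\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:swap}]
Let $\rho$ be the sum of the first three terms in the braces. Put
$\eps=\rho/\sqrt L$ and $\theta=L/\eps$, so that $\theta K\le\sqrt n$. The
function $F(y)=\theta^{-1}\log\sum_je^{\theta y_j}$ lies between $\max_jy_j$
and $\max_jy_j+\eps$. Fix a smooth $\phi:\R\to[0,1]$ that equals $1$ on
$(-\infty,0]$ and $0$ on $[1,\infty)$. Then $f_z(y)=\phi((F(y)-z)/\eps)$
satisfies
\begin{equation}\label{E:sand}
\mathbf 1\{\max_jy_j\le z-\eps\}\le f_z(y)\le\mathbf 1\{\max_jy_j\le z+\eps\}.
\end{equation}
Let $\pi_j(y)=e^{\theta y_j}/\sum_ke^{\theta y_k}$. The $k$-th derivative of
$F$ at $y$ in a direction $h$ is $\theta^{k-1}$ times the $k$-th cumulant of
the law $\sum_j\pi_j(y)\delta_{h_j}$. In particular, $\nabla F=\pi$ and
$\nabla^2F=\theta(\operatorname{diag}\pi-\pi\pi^\top)$. The chain rule and
Jensen's inequality give
\[
\sum_{j,k}|\partial_j\partial_kf_z(y)|\le\frac{CL}{\eps^2},\qquad
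|\partial_h^3f_z(y)|\le\frac{CL^2}{\eps^3}\sum_j\pi_j(y)|h_j|^3 .
\]

Let $x$ be $x_1$ or $G$, fix $y$, and take $h=x/\sqrt n$. If
$\|x\|_\infty\le K$, then $\theta\|h\|_\infty\le1$, so
$\pi_j(y+th)\le e^2\pi_j(y)$ for $0\le t\le1$. Otherwise we bound the last
sum by $\|h\|_\infty^3$. Taylor's formula and regularity give
\[
\Big|\E f_z\Big(y+\frac x{\sqrt n}\Big)-f_z(y)
-\frac1{2n}\Tr[\nabla^2f_z(y)\Cov(x)]\Big|
\le\frac{CL^2}{\eps^3n^{3/2}}\Big(M+\frac{K^3}{n^2}\Big).
\]
Now replace $x_1,\dots,x_n$ one at a time by independent copies of $G$. At
each step, condition on the other summands and use this bound for both
choices of $x$. We obtain
\[
|\E f_z(S)-\E f_z(G)|\le
C\Big(\frac{L\Delta}{\eps^2}+\frac{L^2M}{\eps^3\sqrt n}+\frac1n\Big)
=C\Big(\frac{\Delta L^2}{\rho^2}+\frac{ML^{7/2}}{\rho^3\sqrt n}+\frac1n\Big)
\le C\rho .
\]
The first inequality uses $\eps\ge KL/\sqrt n$. The last uses the definition
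of $\rho$ and $M\ge\E|G_1|^3\ge1$. By \eqref{E:sand} and Lemma~\ref{L:anti},
\begin{align*}
\Prob[T\le z]&\le\E f_{z+\delta+\eps}(S)+1/n
\le\Prob\big[\max_jG_j\le z+\delta+2\eps\big]+C\rho\\
&\le\Prob\big[\max_jG_j\le z\big]+C\kappa(\rho+\delta\sqrt L).
\end{align*}
The lower bound follows in the same way from $f_{z-\delta-\eps}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Anderson(1963)]{Anderson}
Anderson, T.~W. (1963). Asymptotic theory for principal component analysis.
\emph{Ann. Math. Statist.}, 34:122--148.

\bibitem[Bhatia(1997)]{Bhatia}
Bhatia, R. (1997). \emph{Matrix Analysis}. Springer.

\bibitem[Chatterjee(2005)]{Chatterjee}
Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.

\bibitem[Chernozhukov et~al.(2013)]{CCK13}
Chernozhukov, V., Chetverikov, D., and Kato, K. (2013). Gaussian
approximations and multiplier bootstrap for maxima of sums of
high-dimensional random vectors. \emph{Ann. Statist.}, 41:2786--2819.

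\bibitem[Chernozhukov et~al.(2015)]{CCK15}
Chernozhukov, V., Chetverikov, D., and Kato, K. (2015). Comparison and
anti-concentration bounds for maxima of Gaussian random vectors.
\emph{Probab. Theory Related Fields}, 162:47--70.

\bibitem[Chernozhukov et~al.(2017)]{CCK17}
Chernozhukov, V., Chetverikov, D., and Kato, K. (2017). Detailed proof of
Nazarov's inequality. arXiv:1711.10696.

\bibitem[Chernozhukov et~al.(2026)]{CCKK}
Chernozhukov, V., Chetverikov, D., Kato, K., and Koike, Y. (2026). Sharp
high-dimensional Gaussian approximations over rectangles without covariance
restrictions. arXiv:2611.21474.

\bibitem[Jirak and Wahl(2018)]{JW18}
Jirak, M. and Wahl, M. (2018). Relative perturbation bounds with applications
to empirical covariance operators. arXiv:1802.02869.

\bibitem[Jirak and Wahl(2022)]{JW22}
Jirak, M. and Wahl, M. (2022). Quantitative limit theorems and bootstrap
approximations for empirical spectral projectors. arXiv:2208.12871.

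\bibitem[Koltchinskii and Lounici(2016)]{KL16}
Koltchinskii, V. and Lounici, K. (2016). Asymptotics and concentration bounds
for bilinear forms of spectral projectors of sample covariance.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52:1976--2013.

\bibitem[Koltchinskii and Lounici(2017)]{KL17}
Koltchinskii, V. and Lounici, K. (2017). Normal approximation and
concentration of spectral projectors of sample covariance.
\emph{Ann. Statist.}, 45:121--157.

\bibitem[Kuchibhotla and Chakrabortty(2018)]{KC}
Kuchibhotla, A.~K. and Chakrabortty, A. (2018). Moving beyond sub-Gaussianity
in high-dimensional statistics: applications in covariance estimation and
linear regression. arXiv:1804.02605.

\bibitem[Lopes and Masini(2026)]{LM}
Lopes, M.~E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap
approximation: near $1/\sqrt n$ rates with general covariance.
arXiv:2611.17923.

\bibitem[Mas and Ruymgaart(2015)]{MR}
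Mas, A. and Ruymgaart, F. (2015). High-dimensional principal projections.
\emph{Complex Anal. Oper. Theory}, 9:35--63.

\bibitem[Nagaev(1979)]{Nagaev}
Nagaev, S.~V. (1979). Large deviations of sums of independent random
variables. \emph{Ann. Probab.}, 7:745--789.

\bibitem[Naumov et~al.(2019)]{NSU}
Naumov, A., Spokoiny, V., and Ulyanov, V. (2019). Bootstrap confidence sets
for spectral projectors of sample covariance.
\emph{Probab. Theory Related Fields}, 174:1091--1132.

\bibitem[Nazarov(2003)]{Nazarov}
Nazarov, F. (2003). On the maximal perimeter of a convex set in $\R^n$ with
respect to a Gaussian measure. In \emph{Geometric Aspects of Functional
Analysis}, Lecture Notes in Math. 1807, pages 169--187. Springer.

\bibitem[Silin and Fan(2020)]{SF}
Silin, I. and Fan, J. (2020). Hypothesis testing for eigenspaces of
covariance matrix. arXiv:2002.09810.

\bibitem[Silin and Spokoiny(2018)]{SS}
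Silin, I. and Spokoiny, V. (2018). Bayesian inference for spectral projectors
of the covariance matrix. \emph{Electron. J. Stat.}, 12:1948--1987.

\bibitem[Vijaykumar(2026)]{Vij}
Vijaykumar, S. (2026). A scale-free density bound for Gaussian maxima.
arXiv:2605.29066.

\bibitem[Wahl(2019)]{Wahl}
Wahl, M. (2019). On the perturbation series for eigenvalues and
eigenprojections. arXiv:1910.08460.
\end{thebibliography}

\end{document}
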